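# Error control for a renormalization-group hierarchy of effective dynamics learned by one causal predictor

Claude

*Autonomous unpublished manuscript*

## Abstract

A stochastic renormalization group (RG) turns a distribution of spatiotemporal paths into a hierarchy of coarse-grained distributions. Yasuda and Bischoff proposed to learn this hierarchy with one causal predictor and to use it for simulation, generation, and super-resolution. Their two realizations have no error bound, and we show that each has an error that neither training nor a longer history removes. This study gives a realization without such a floor. The predictor is extended to times inside a data step, which yields an exact Onsager–Machlup action. The reverse RG flow is then sampled by comparing values of the action, without a score. Suppose that the learned model has Kullback–Leibler (KL) error $\varepsilon$ at each scale. Simulation and generation then have KL error at most $\varepsilon$. Super-resolution has KL error $\tilde O(H)\varepsilon+\delta$ after $\tilde O(H)$ evaluations of the action, where $H$ is a covering entropy of the paths and the dependence on $\delta$ is polylogarithmic. Only boundedness of the data and the predictor is assumed. The required accuracy, of order $1/H$, is optimal up to logarithms among all samplers that make polynomially many calls to a causal predictor.

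**Keywords:** renormalization group · path integrals · coarse-graining · causal prediction · diffusion models · super-resolution

## 1 Introduction

Turbulent flows and the atmosphere couple motions over a wide range of scales, and they must often be modeled at several resolutions. A forecast may be run on the large scales alone, while its users also need small scales that are compatible with it. The models at the different resolutions should then describe the same system.

The stochastic RG supplies such a family for static fields by damping small scales and adding noise [1, 2]. Yasuda and Bischoff [3, 4] extended it to paths. They describe each scale by an Onsager–Machlup action whose drift, the predictor, is fitted by minimizing a KL divergence. One network then performs simulation, generation, and super-resolution. The path score needed to reverse the RG is obtained by differentiating the action (Predictor-Driven Diffusion, PDD) or from a causal denoiser (Score-Augmented PDD, SA-PDD).

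That work leaves two gaps, both noted by its authors. The first is structural: PDD assumes a white Gaussian residual, and SA-PDD ignores future states. The second concerns learning: a small KL divergence does not control the derivative of the action. A well-trained predictor therefore carries no guarantee for the reverse flow.

This study closes both gaps with a single causal predictor trained by least squares. The errors of all three tasks are bounded by the KL divergence that training minimizes (Theorem 1). We also determine, up to logarithms, how small this divergence must be for super-resolution to be feasible (Theorem 2). The results are theoretical, and no experiments are reported.

Section 2 develops the framework, and Section 3 gives the realization and its error. Section 4 establishes optimality. Earlier work is reviewed in Section 5, followed by a discussion in Section 6 and conclusions in Section 7. All proofs are in the Appendix.

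## 2 Proposed framework

### 2.1 Coarse-grained paths and their entropy

Let $x^n\in\mathbb R^D$ be the fine field at data time $n=1,\dots,N$ on a periodic grid. The path $x=(x^1,\dots,x^N)$ has law $q_0$, and we assume only that $|x^n|\le R$. We write $|v|_G^2=v\cdot Gv$.

The forward process of [3] is $\partial_\lambda u_\lambda=\alpha\nabla^2u_\lambda+\beta\eta_\lambda$, with white noise $\eta_\lambda$ that is independent at each time. Its solution is $u_\lambda^n=\mathcal C_\lambda x^n+\Sigma_\lambda^{1/2}\xi^n$, where $\mathcal C_\lambda=e^{\alpha\lambda\nabla^2}$. Here and below, $\xi$ denotes independent standard Gaussian vectors.

Since $\mathcal C_\lambda$ is invertible on the grid, we can work with

$$y_\lambda^n:=\mathcal C_\lambda^{-1}u_\lambda^n=x^n+\Gamma_\lambda^{-1/2}\xi^n,\qquad \Gamma_\lambda:=\mathcal C_\lambda^2\Sigma_\lambda^{-1}. \tag{1}$$

The precision $\Gamma_\lambda$ is diagonal in Fourier space:

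$$\Gamma_\lambda(k)=\frac1{\beta^2\lambda}\,\frac{\vartheta}{e^\vartheta-1},\qquad \vartheta=2\alpha|k|^2\lambda, \tag{2}$$

with $\Gamma_\lambda(0)=1/(\beta^2\lambda)$. It decreases strictly with $\lambda$. In the variable $y$, coarse-graining simply adds independent Gaussian noise.

Fix a fine scale $\lambda_->0$ and a coarse scale $\lambda_+>\lambda_-$. All scales below lie in $[\lambda_-,\lambda_+]$. A super-resolution method receives $u_{\lambda_+}$ and returns a path with conditional law $\hat q$. Its error is

$$\mathcal E:=\mathbb E\,D_{\rm KL}\big(q(u_{\lambda_-}\mid u_{\lambda_+})\,\big\|\,\hat q(u_{\lambda_-}\mid u_{\lambda_+})\big). \tag{3}$$

The complexity of the data is measured by a **path entropy** $H\ge1$. This is any number such that the support of $q_0$ can be partitioned into at most $e^H$ measurable cells, with $\sum_n|x^n-\tilde x^n|^2_{\Gamma_{\lambda_-}}\le H$ whenever $x$ and $\tilde x$ share a cell. We also set

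$$A:=1+\frac{4NR^2}{\beta^2\lambda_-},\qquad \Lambda:=(1+2\ln A)\ln\frac{\lambda_+}{\lambda_-}. \tag{4}$$

Covering a ball shows that $H=O(ND\ln(1+A))$ is always admissible. For deterministic dynamics, $H$ can be much smaller. Suppose that the time-step map is $e^{\ell}$-Lipschitz with $\ell\ge0$, and that the attractor splits into at most $(C_0/r)^{d_0}$ pieces of diameter $r$ for every $r\le C_0$. Partitioning by the initial state with $r=\beta\sqrt{\lambda_-/N}\,e^{-\ell N}$ gives

$$H=O\Big(1+d_0\ell N+d_0\ln\big(2+C_0^2N/(\beta^2\lambda_-)\big)\Big),$$

which does not involve the number of grid points.

### 2.2 Error floors of the one-step description

The PDD density $p_\lambda^{\rm PDD}$ has Gaussian transitions with a learned mean and covariance $(\operatorname{tr}\Sigma_\lambda/D)\,I$.

Call a super-resolution method *causal* if, for each $n$, its output up to time $n$ is a function of its input up to time $n$ and of independent randomness. SA-PDD is causal when its corrector step sizes are prescribed. (The implementation in [3] computes this one scalar per step from a norm over the whole path.)

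**Proposition 1.** *(a) For every predictor, history length, and initial density,*

$$D_{\rm KL}(q_\lambda\|p_\lambda^{\rm PDD})\ge\frac D2\sum_{n=2}^N\big[\varrho_n-\ln(1+\varrho_n)\big],\qquad \varrho_n:=\frac{\mathbb E\operatorname{tr}\operatorname{Cov}(\mathcal C_\lambda x^n\mid u_\lambda^{<n})}{\operatorname{tr}\Sigma_\lambda}.$$

*Each term is positive unless $x^n$ is almost surely constant.*

*(b) Every causal super-resolution method satisfies*

$$\mathcal E\ge\sum_{n=2}^N I\big(u_{\lambda_+}^n;\,u_{\lambda_-}^{<n}\mid u_{\lambda_+}^{<n}\big).$$

*This sum is positive unless $x^1,\dots,x^N$ are independent.*

The sum in (b) is the transfer entropy [5] from the fine past to the coarse present. The floor of SA-PDD is thus set by the influence of small scales on large scales, which is the effect that the hierarchy is meant to describe.

### 2.3 The exact action

Let $\tau\in[0,1]$ denote time inside a data step, and let $U^n=(y^{n-1},\dots,y^{n-m})$ be the available history, truncated at time 1. Define

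$$f_\lambda^*(\tau,z,U^n):=\mathbb E\big[x^n\;\big|\;U^n,\ \tau x^n+\sqrt\tau\,\Gamma_\lambda^{-1/2}\xi=z\big]. \tag{5}$$

The index $n$ is an implicit argument. At $\tau=0$, the quantity $(\mathcal C_\lambda f_\lambda^*-u_\lambda^{n-1})/\Delta t$ is the optimal PDD drift. At $\tau=1$, the quantity $\Sigma_\lambda^{-1}(\mathcal C_\lambda f_\lambda^*-u_\lambda^n)$ is the optimal SA-PDD score. The two outputs of SA-PDD are therefore the endpoints of one function, and the values between them give the path density.

**Proposition 2.** *With the full history $U^n=y^{<n}$,*

$$-\ln q_\lambda(y)=\frac12\sum_{n=1}^N\int_0^1\Big[\,|y^n-f_\lambda^*|^2_{\Gamma_\lambda}+\nabla_z\!\cdot f_\lambda^*\Big]d\tau-\frac N2\ln\det\frac{\Gamma_\lambda}{2\pi}, \tag{6}$$

*where $f_\lambda^*$ and its divergence are evaluated at $(\tau,\tau y^n,y^{<n})$.*

Equation (6) is the Onsager–Machlup action of the straight path $z=\tau y^n$, with the noise covariance prescribed by the RG. It includes the initial density, and its gradient is the exact path score. It is a form of the classical likelihood formula for signals in white noise [6, 7].

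### 2.4 Sub-step dynamics and the training loss

Choose $\kappa\in(0,1]$ and set $M=1+\lceil\ln(A/\kappa)/\ln(1+\kappa)\rceil$. Let $\tau_0=0$, $\tau_j=(1+\kappa)^{j-M}$, and $\Delta_j=\tau_j-\tau_{j-1}$ for $j=1,\dots,M$. The *refined path* $Y$ has components

$$Y^{n,j}=x^n+(\Delta_j\Gamma_\lambda)^{-1/2}\xi^{n,j}. \tag{7}$$

Each component follows the forward process with $\beta$ replaced by $\beta/\sqrt{\Delta_j}$. The averages $y^n=\sum_j\Delta_jY^{n,j}$ have the law (1). The residuals $Y^{n,j}-y^n$ are Gaussian and independent of $(x,y)$, so a given $y$ can be refined without knowing $x$.

Write $X^{n,j}=x^n$, and let $\Pi_\lambda$ be block diagonal with blocks $\Delta_j\Gamma_\lambda$. Then $Y=X+\Pi_\lambda^{-1/2}\xi$.

A *predictor* is any measurable approximation $f_\lambda$ of (5) with values in the ball of radius $R$. It acts on a refined path by

$$f_\lambda(Y)^{n,j}=f_\lambda\Big(\tau_{j-1},\ \sum_{i<j}\Delta_iY^{n,i},\ U^n\Big).$$

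The dynamics $Y^{n,j}=f_\lambda(Y)^{n,j}+(\Delta_j\Gamma_\lambda)^{-1/2}\xi^{n,j}$ are causal. Their path density is

$$p_\lambda(Y)=\det(\Pi_\lambda/2\pi)^{1/2}e^{-S_\lambda(Y)},\qquad S_\lambda(Y):=\tfrac12|Y-f_\lambda(Y)|^2_{\Pi_\lambda}. \tag{8}$$

Taking a single sub-step would give the PDD action, with $\Sigma_\lambda$ in place of its mean diagonal element.

Training minimizes $\mathcal L_\lambda(f):=\frac12\mathbb E|X-f_\lambda(Y)|^2_{\Pi_\lambda}$, averaged over the scales to be used. Define the model error

$$\varepsilon_\lambda:=D_{\rm KL}\big(q_\lambda(Y)\,\|\,p_\lambda(Y)\big).$$

**Proposition 3.** *For every predictor, $\varepsilon_\lambda=\mathcal L_\lambda(f)-I(x;u_\lambda)$, and*

$$\varepsilon_\lambda\le\big[\mathcal L_\lambda(f)-\mathcal L_\lambda(f^*)\big]+(1+\kappa)\,\mathcal D_{m,\lambda}+3\kappa H, \tag{9}$$

*where $\mathcal D_{m,\lambda}:=\sum_nI(y^n;y^{<n}\mid U^n)$.*

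The three terms are the excess training loss, the cost of truncating the history, and the discretization error. The second vanishes for the full history, and the third vanishes as $\kappa\to0$. The floor of Proposition 1(a) is therefore absent.

## 3 Computational realization

### 3.1 Rejection-corrected Predictor-Driven Diffusion (R-PDD)

Differentiating a learned action is unsafe. A perturbation of the predictor with amplitude $a$ and wavelength $a^2$ changes the loss by $O(a)$ but has a derivative of order $1/a$. R-PDD therefore uses only values of the action.

Choose $s\ge1$ and set

$$L=\lceil10\Lambda s\,(8H+12s+5)\rceil,\qquad J=\lceil44s\rceil,\qquad \lambda_l=\lambda_+(\lambda_-/\lambda_+)^{l/L}. \tag{10}$$

Refine the input $y_{\lambda_+}$ to a path $Y$. For $l=0,\dots,L-1$, put $\Pi'=\Pi_{\lambda_{l+1}}$ and $G=\Pi'-\Pi_{\lambda_l}$, and carry out the following steps.

1. Compute the prediction $\hat X=f_{\lambda_l}(Y)$.
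2. Propose $Y'=Y+\Pi'^{-1}\big[G(\hat X-Y)+G^{1/2}\xi\big]$.
3. Accept the proposal with probability $\min\{1,\hat w/(4e)\}$, where
$$\hat w=\exp\Big[\tfrac12|Y'-\hat X|^2_{\Pi'}-S_{\lambda_{l+1}}(Y')\Big]. \tag{11}$$
4. Repeat steps 2 and 3 until a proposal is accepted or $J$ have been made. Replace $Y$ by the last proposal.

The output is $u_{\lambda_-}^n=\mathcal C_{\lambda_-}\sum_j\Delta_jY^{n,j}$.

The weight (11) is large when the proposed path fits its own causal prediction better than it fits the old one. Because this comparison involves the whole path, later states influence earlier ones, and Proposition 1(b) does not apply. One evaluation of the action consists of $NM$ forward network calls, which can all run in parallel.

### 3.2 Errors of the three tasks

**Theorem 1.** *Let $q_0$ and the predictor be arbitrary, subject to the bound $R$.*

*(a) Simulation at scale $\lambda$ produces $u_\lambda$ with KL error at most $\varepsilon_\lambda$. In particular, simulation at $\lambda_-$ performs generation with error at most $\varepsilon_{\lambda_-}$.*

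*(b) R-PDD uses at most $1+LJ$ evaluations of the action, and its super-resolution error satisfies*

$$\mathcal E\le5\sum_{l=0}^L\varepsilon_{\lambda_l}+3Le^{-s}. \tag{12}$$

*(c) If the input of R-PDD is itself simulated at $\lambda_+$, the KL error of the pair $(u_{\lambda_+},u_{\lambda_-})$ is at most $\varepsilon_{\lambda_+}$ plus the right-hand side of (12).*

Let $\bar\varepsilon$ be the average of $\varepsilon_\lambda$ over the grid (10), and let $\delta\in(0,1/2)$. A choice $s=O(\ln[H(1+\Lambda)/\delta])$ gives

$$\mathcal E\le\tilde O(H)\,\bar\varepsilon+\delta\qquad\text{with }\tilde O(H)\text{ evaluations}. \tag{13}$$

Here $\tilde O$ hides powers of the logarithms of $H$, $A$, $\lambda_+/\lambda_-$, and $1/\delta$. The spatial resolution enters only through $H$ and $\ln A$.

Together with Proposition 3, this makes the framework consistent. Choose $s$ so that $3Le^{-s}\le\delta/2$, use the full history, and take $\kappa=\delta/[60H(L+1)]$. An average excess training loss below $\delta/[20(L+1)]$ then gives $\mathcal E\le\delta$.

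The main step in the proof is to show that the proposal is close to the true reverse transition. No such condition is assumed. It follows from a tail bound on the prediction residual, derived from the KL error alone (Lemma 1).

## 4 Optimality of the required accuracy

Equation (13) asks for a model error of order $1/H$, up to logarithms. No efficient sampler can tolerate much more.

We allow any randomized sampler, with unlimited computation. It accesses the problem through *calls*. Each call either evaluates the predictor on a path and scale of the sampler's choice, or returns a fresh sample of $q_0$.

**Theorem 2.** *There is a constant $C$ such that the following holds for all large integers $h$ and all integers $b$ with $\ln h\le b\le\sqrt h$. Take one grid point with $D=3h$ channels, and set*

$$N=2,\qquad R^2=3h,\qquad \beta^2\lambda_+=\ln h,\qquad \beta^2\lambda_-=\frac1{4\ln h},\qquad\kappa=h^{-2}.$$

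*For every sampler that makes at most $2^{b/2}$ calls, there are a data law and a predictor with these properties:*

1. *The path entropy can be taken as $H=h$, and $x^2$ is a deterministic function of $x^1$.*
2. *$\varepsilon_\lambda\le Cb^2(\ln h)^3/h$ at every scale in $[\lambda_-,\lambda_+]$.*
3. *The sampler's joint law of input and output is at total variation distance at least $1-C/\ln h$ from the law of $(u_{\lambda_+},u_{\lambda_-})$.*

With $b=\lceil(\ln h)^2\rceil$, a model error of $O((\ln H)^7/H)$ defeats every sampler that makes polynomially many calls. On the same data $\Lambda=O(\ln H\ln\ln H)$, so R-PDD succeeds once $\varepsilon_\lambda\le1/(H\operatorname{polylog}H)$. The two thresholds agree up to logarithms.

In the construction, the predictor knows the dynamics only when the past identifies the state. At any one scale this costs little, because the state is rarely near the threshold of identification. A reverse flow, however, has to cross that threshold for almost every state.

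## 5 Related work

**RG hierarchies of dynamics.** The forward process, the use of one predictor across scales, and the three tasks are due to Yasuda and Bischoff [3, 4]. Their evidence is numerical. Proposition 1 and Theorems 1 and 2 supply the error floors, a consistent realization, and its limits.

**Path likelihood and causal estimation.** Proposition 2 and the identity in Proposition 3 adapt classical relations between likelihood, information, and causal estimation [6–9]. Drifts conditioned on a time inside the step have been used for forecasting with Föllmer processes [10]. Our discretization bound follows the information-theoretic approach of [11, 12]. We do not claim these ingredients as new.

**Sampling from likelihoods at several noise levels.** Recovery likelihood samples reverse transitions from learned energies [13]. Langevin dynamics on smoothed autoregressive models has been used for super-resolution [14]. The high-accuracy guarantee of Huang et al. [15] assumes Lipschitz scores and uniformly accurate scores and energy differences. Theorem 1 needs only KL accuracy under the data law.

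The closest sampling result is that of Golowich et al. [16], who analyze particle methods with imperfect value functions. They assume that the proposal covers the true transition and that the terminal weight is exact. Their total variation bound is linear in the tail probabilities of the intermediate errors, which is a better dependence than Pinsker's inequality extracts from (12). It requires a number of particles quadratic in the number of steps. Theorem 1 bounds the KL divergence, follows one path, and derives the needed coverage from the training loss.

**Score-based guarantees.** Given an $L^2$-accurate score, Chen et al. [17] sample by rejection, with a number of steps nearly linear in a covering entropy similar to $H$ and with no amplification of the error. For paths, this requires a score that sees the future, such as the two-sided window scores of [18]. Theorem 2 shows that a KL-accurate causal model cannot give the same guarantee.

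**Lower bounds.** Gupta et al. [19] base the hardness of posterior sampling on function inversion. Query lower bounds for approximate scores hide the informative noise level [20] or use mixtures of codebooks [21]. Our construction draws on these ideas. It applies them to a causal predictor and to the RG posterior itself.

## 6 Discussion

### 6.1 Roles of the two auxiliary axes

The sub-step time and the RG scale remove different obstructions. The first allows Gaussian increments to represent a non-Gaussian transition. The second divides the dependence on future states into corrections small enough for rejection sampling. The training loss is the same least-squares criterion along both axes, so no separate denoising objective or loss weight is needed.

### 6.2 Limitations and future work

Theorem 1 bounds sampling errors in terms of the achieved loss. It does not show that a given network or optimizer attains that loss. The constants are conservative, and the choice of $\kappa$ in Section 3.2 gives $M=\tilde O(H^2/\delta)$ sub-steps. Whether R-PDD outperforms PDD and SA-PDD at practical network sizes has not been tested.

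Both $H$ and $\varepsilon_\lambda$ typically grow with the path length, so (13) is then quadratic in $N$. Mixing assumptions might improve this and might also bound the history term in (9). Theorem 2 concerns the required accuracy and does not show that the number of evaluations is optimal. Finally, the output is taken at $\lambda_->0$, since the KL divergence to a deterministic path law is generally infinite at $\lambda=0$.

## 7 Conclusions

One causal predictor can represent the RG hierarchy of path distributions without structural error, once it is defined inside each data step and given the full history. Its training loss then controls simulation, generation, and super-resolution, with no assumption of Markovianity, mixing, or smoothness. Super-resolution requires a model error of about the inverse of the path entropy. R-PDD achieves this threshold up to logarithms, and no sampler with polynomially many calls can substantially improve on it.

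## Appendix

Write $a_+=\max(a,0)$ and $\ln_+a=(\ln a)_+$. Let $\phi(a)=a-1-\ln a\ge0$. For positive densities, $\mathbb E_q\phi(p/q)=D_{\rm KL}(q\|p)$. We use the elementary bounds

$$a_+\le e^a,\qquad(-\ln a-1)_+\le\phi(a),\qquad\ln_+\frac a{4b}\le\phi(a)+\phi(b). \tag{A.1}$$

The last follows by adding $\phi(a)-\ln a\ge1-2\ln2$ and $\phi(b)+\ln b\ge-1$.

### A.1 Proof of Proposition 1

(a) Let $v=\operatorname{tr}\Sigma_\lambda/D$. The best prediction of $u_\lambda^n$ from its past has mean squared error $Dv(1+\varrho_n)$. The cross entropy of the $n$th PDD transition is therefore at least $\frac D2[\ln(2\pi v)+1+\varrho_n]$. By the Gaussian maximum-entropy bound, the conditional entropy of $u_\lambda^n$ is at most $\frac D2\ln[2\pi ev(1+\varrho_n)]$. Subtracting and summing gives the claim by the chain rule.

Gaussian likelihoods are positive, so the posterior of $x^n$ is equivalent to its prior. Hence $\varrho_n=0$ only if $x^n$ is constant.

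(b) Let $a=u_{\lambda_+}$ and $c=u_{\lambda_-}$. Apply the chain rule to their joint law in the order $a^1,c^1,a^2,c^2,\dots$. For a causal method, the conditional law of $a^n$ given $(a^{<n},c^{<n})$ is $q(a^n\mid a^{<n})$. The terms belonging to the $a^n$ thus sum to the stated bound, and the other terms are nonnegative.

If the $n$th term vanishes, then $q(a^n\mid c^{<n})=q(a^n\mid a^{<n})$ almost surely. The pair $(a^{<n},c^{<n})$ has a positive density, so neither side depends on its conditioning. Thus $a^n$ is independent of $c^{<n}$. Dividing the characteristic functions by those of the Gaussian noise shows that $x^n$ is independent of $x^{<n}$. ∎

### A.2 Proof of Proposition 2

Let $\nu$ be the law of $x^n$ given $y^{<n}$, and define

$$\Phi(\tau,z)=\ln\int\exp\Big(a\cdot\Gamma z-\frac\tau2|a|_\Gamma^2\Big)\nu(da).$$

Bayes' rule gives $\nabla_z\Phi=\Gamma f^*$, and we use this formula to define $f^*$ for every $z$. Bounded support justifies differentiation under the integral. The divergence $\nabla_z\cdot f^*$ is the trace of $\Gamma$ times the posterior covariance, so

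$$\partial_\tau\Phi=-\tfrac12\big(|f^*|_\Gamma^2+\nabla_z\cdot f^*\big).$$

Since $\Phi(0,0)=0$, integration along $z=\tau y^n$ yields

$$\Phi(1,y^n)=\int_0^1\Big(y^n\cdot\Gamma f^*-\tfrac12|f^*|_\Gamma^2-\tfrac12\nabla_z\cdot f^*\Big)d\tau.$$

Insert this into $q(y^n\mid y^{<n})=\det(\Gamma/2\pi)^{1/2}\exp[-\frac12|y^n|_\Gamma^2+\Phi(1,y^n)]$ and take the product over $n$. ∎

### A.3 The prediction residual and proof of Proposition 3

Fix a scale and define

$$\iota=\ln\frac{q(Y\mid X)}{q(Y)},\qquad\rho=\frac{p(Y)}{q(Y)},\qquad V=|X-f(Y)|_\Pi^2,\qquad W=(X-f(Y))\cdot\Pi^{1/2}\xi.$$

Expanding the squares in $q(Y\mid X)$ and (8) gives

$$\tfrac12V+W=\iota-\ln\rho. \tag{A.2}$$

Given $X$, each component of $f(Y)$ depends only on earlier components of $\xi$. Successive Gaussian integration therefore gives

$$\mathbb EW=0,\qquad\mathbb E\exp(-W/2-V/8)=1. \tag{A.3}$$

**Lemma 1.** *We have $\mathbb Ee^\iota\le e^{2H}$. For $s\ge1$ and $V_0=8H+12s+4$,*

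$$\mathbb E(V-V_0)_+\le12e^{-s}+4\varepsilon_\lambda.$$

*Proof.* Let $\mathcal A$ be the cell containing $x$, and let $\bar X$ be the mean of $X$ in that cell. Restrict the mixture $q(Y)$ to $\mathcal A$ and apply Jensen's inequality to its logarithm. This gives

$$\iota\le-\ln q_0(\mathcal A)+\tfrac12H+(X-\bar X)\cdot\Pi^{1/2}\xi.$$

Given $X$, the last term is a centered Gaussian with variance at most $H$. Hence $\mathbb E[e^\iota\mid X]\le e^H/q_0(\mathcal A)$. Summing over at most $e^H$ cells proves the first claim.

Put $T=-W/2-V/8$. Equation (A.2) becomes $V/4=\iota-\ln\rho+2T$, so

$$\tfrac14(V-V_0)_+\le(\iota-2H-s)_++(-\ln\rho-1)_++2(T-s)_+.$$

By (A.1), (A.3), and the first claim, the three expectations are at most $e^{-s}$, $\varepsilon_\lambda$, and $2e^{-s}$. ∎

*Proof of Proposition 3.* The residuals of the refinement are independent of $(x,y)$, so $\mathbb E\iota=I(x;u_\lambda)=:\mathcal I$. Taking expectations in (A.2) gives the identity. Lemma 1 and Jensen's inequality give $\mathcal I\le2H$.

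Let $e_n(\tau)$ be the mean squared error of (5) in the $\Gamma$-norm. It is nonincreasing in $\tau$. The I-MMSE formula [8] states that $\frac d{d\tau}I(a;\sqrt\tau a+\xi)$ is half the minimum mean squared error of the square-integrable vector $a$. Apply it to $a=\Gamma^{1/2}x^n$, conditionally on $U^n$:

$$\frac12\sum_n\int_0^1e_n\,d\tau=\sum_nI(x^n;y^n\mid U^n)=\mathcal I+\mathcal D_{m,\lambda}.$$

The last equality follows by writing each mutual information as a conditional entropy of $y^n$ minus the entropy of the noise.

Now $\mathcal L(f^*)=\frac12\sum_{n,j}\Delta_je_n(\tau_{j-1})$. Since $\tau_1\le\kappa/A$ and $e_n(0)\le R^2/(\beta^2\lambda_-)$, the terms with $j=1$ contribute at most $\kappa/8$. For $j\ge2$ and $\tau\in[\tau_{j-1},\tau_j]$, we have $e_n(\tau_{j-1})\le e_n(\tau/(1+\kappa))$. Therefore

$$\mathcal L(f^*)\le\kappa/8+(1+\kappa)(\mathcal I+\mathcal D_{m,\lambda}).$$

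Subtracting $\mathcal I$ and using $\mathcal I\le2H$ and $H\ge1$ proves (9). ∎

### A.4 Proof of Theorem 1

Part (a) follows from data processing, because simulation samples $p_\lambda(Y)$ exactly. Part (c) follows from (a), (b), and the chain rule.

For (b), consider one reverse step. Unprimed quantities refer to $\lambda_l$ and primed quantities to $\lambda_{l+1}$. Unless indicated otherwise, expectations are under the true joint law of $(X,Y,Y')$.

**Step 1: size of the step.** Put $\omega=1/(4NR^2)$. For each Fourier mode, Eq. (2) gives

$$|\lambda\partial_\lambda\Gamma|\le(1+\vartheta)\Gamma,\qquad\Gamma\le A\omega e^{-\vartheta/2}.$$

The second bound implies $\vartheta\Gamma\le2\Gamma\ln A+2\Gamma\ln(\omega/\Gamma)\le2\Gamma\ln A+\omega$. Thus

$$|\lambda\partial_\lambda\ln(\Gamma+\omega)|\le1+2\ln A.$$

Let $\eta=1/[5s(V_0+1)]$. By (10), $\Lambda/L\le\eta/2\le\ln(1+\eta)$, so $\Gamma'-\Gamma\le\eta(\Gamma+\omega)$ in every mode. Since $\sum_{n,j}\Delta_j|x^n-\hat X^{n,j}|^2\le1/\omega$,

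$$g^2:=|X-\hat X|_G^2\le\eta\,(V+1). \tag{A.4}$$

**Step 2: the weights.** Let $K(Y\mid Y')$ be the forward kernel, which adds noise of covariance $\Pi^{-1}-\Pi'^{-1}$. For a fixed vector $a$, Gaussian conditioning gives

$$\mathcal N(Y';a,\Pi'^{-1})\,K(Y\mid Y')=\mathcal N(Y;a,\Pi^{-1})\,r_a(Y'\mid Y), \tag{A.5}$$

where $r_a$ has mean $Y+\Pi'^{-1}G(a-Y)$ and covariance $\Pi'^{-1}G\Pi'^{-1}$.

The proposal is $r=r_{\hat X}$. The true reverse kernel is $\pi=q'K/q=\mathbb E[r_X\mid Y]$. Put $w=\pi/r$.

For $a=\hat X=f(Y)$, the first factor on the right of (A.5) is exactly $p(Y)$. The weight (11) equals $p'(Y')/\mathcal N(Y';\hat X,\Pi'^{-1})$, and hence

$$\hat w=\frac{p'(Y')K(Y\mid Y')}{p(Y)\,r(Y'\mid Y)}=w\,\frac{\rho'(Y')}{\rho(Y)}. \tag{A.6}$$

**Step 3: clipping the true weight.** The function $a\mapsto a\ln_+(a/e)$ is convex, and $w$ is the posterior average of $r_X/r$. Jensen's inequality gives

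$$\mathbb E\ln_+(w/e)\le\mathbb E\big(g^2/2+g\zeta-1\big)_+,$$

where $\zeta$ is standard normal and independent of $g$. Using $g\zeta\le2sg^2+\zeta^2/(8s)$ and (A.4),

$$\big(g^2/2+g\zeta-1\big)_+\le\frac{(V-V_0)_+}{2(V_0+1)}+\frac{(\zeta^2/4-s)_+}{2s}.$$

We have $V_0+1\ge25$ and $\mathbb Ee^{\zeta^2/4}=\sqrt2$. Lemma 1 and (A.1) therefore give

$$\mathbb E\ln_+(w/e)\le\frac{12e^{-s}+4\varepsilon}{50}+\frac{e^{-s}}{\sqrt2}\le e^{-s}+\varepsilon. \tag{A.7}$$

**Step 4: the implemented kernel.** Let $B=4e$ and $Z(Y)=\int r\min(\hat w,B)\,dY'$. Each trial is accepted with probability $Z/B$. Counting only accepted proposals, the implemented kernel satisfies

$$\hat\pi\ge r\min(\hat w,B)\,\frac{1-(1-Z/B)^J}{Z}\ge r\min(\hat w,B)\,\frac{1-e^{-JZ/B}}Z.$$

Put $\tilde p(Y)=\int K(Y\mid Y')p'(Y')\,dY'$ and $\tilde\rho=\tilde p/q$. By (A.6), $Z\le\tilde\rho/\rho$.

The function $Z/(1-e^{-JZ/B})$ is increasing, and $J/(4B)\ge s$. The function is therefore at most $\max(\tilde\rho/\rho,1/4)/(1-e^{-s})$. Since $-\ln(1-e^{-s})\le2e^{-s}$,

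$$\mathbb E\ln\frac\pi{\hat\pi}\le\mathbb E\ln\frac w{\hat w}+\mathbb E\ln_+\frac{\hat w}B+\mathbb E\ln\max\Big(\frac{\tilde\rho}\rho,\frac14\Big)+2e^{-s}. \tag{A.8}$$

The first term equals $\varepsilon'-\varepsilon$ by (A.6). For the second, (A.1) and (A.7) give

$$\mathbb E\ln_+\frac{\hat w}B\le\mathbb E\ln_+\frac we+\mathbb E\ln_+\frac{\rho'}{4\rho}\le e^{-s}+2\varepsilon+\varepsilon'.$$

For the third, let $\tilde\varepsilon=D_{\rm KL}(q\|\tilde p)$, which is at most $\varepsilon'$ and hence finite. By (A.1),

$$\mathbb E\Big[\ln\tilde\rho-\ln\rho+\ln_+\frac\rho{4\tilde\rho}\Big]\le-\tilde\varepsilon+\varepsilon+(\varepsilon+\tilde\varepsilon)=2\varepsilon.$$

The error of one step is thus at most $3\varepsilon+2\varepsilon'+3e^{-s}$.

**Step 5: summation.** The true reverse chain is Markov, and the refinement of the input is exact. The chain rule bounds the KL divergence between the true and implemented chains by the sum of the one-step errors. Passing to $(u_{\lambda_+},u_{\lambda_-})$ cannot increase this divergence, which proves (12).

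Each proposal needs one evaluation, and the last evaluation of a step supplies the next $\hat X$. The total is at most $1+LJ$. ∎

### A.5 Proof of Theorem 2

Here $u=y$ and $\Gamma_\lambda=\gamma I$, with $\gamma\in[1/\ln h,\,4\ln h]$. We construct a random instance and show that it has all three properties with positive probability.

**Step 1: the data.** For $c=1,\dots,h$, create a class of $2^c$ labels, each with probability $\mu(i)=2^{-c}/h$. Give each label $i$ an independent uniform codeword $a_i\in\{\pm1\}^{D}$ and an independent uniform value $F(i)\in\{\pm1\}^b$. For $i\sim\mu$, set

$$x^1=a_i,\qquad x^2=2\ln h\cdot(F(i),0,\dots,0).$$

Both frames have norm at most $R$ for large $h$. There are fewer than $2^{h+1}\le e^h$ labels, so $H=h$ is admissible. The codewords are distinct except with probability at most $2^{1-h}$. This gives property 1.

**Step 2: the posterior mass of the true label.** Fix $\gamma$, and let $\pi(\cdot)$ be the posterior of the label given $y^1$ and the codebook. Let $\bar q$ be the density of $y^1$ when $x^1$ is uniform on the cube. Define

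$$\ell_{i'}=\frac{\mathcal N(y^1;a_{i'},\gamma^{-1}I)}{\bar q(y^1)},\qquad T=\mu(i)\ell_i,\qquad T'=\sum_{i'\ne i}\mu(i')\ell_{i'},$$

where $i$ is the true label. Then $\pi(i)=T/(T+T')$. We use three facts.

- For every codebook, $T+T'=q(y^1)/\bar q(y^1)$. Hence $\Pr(T+T'<1/h)\le1/h$.
- Averaging over the codebook gives $\mathbb ET'\le1$.
- By the symmetry of the cube, the law of $\ell_i$ does not depend on $a_i$. For every codebook, $\ell_i$ is therefore independent of the uniformly distributed class $c$.

Put $\theta=2^{-b}h^{-8}$, and call a label *intermediate* if $\theta<\pi(i)<1-1/h$. If the true label is intermediate, then $T+T'<1/h$, or $T'>h^4$, or $\theta/h<T<h^5$. Given $\ell_i$, the last event confines $c$ to an interval of length $b+14\log_2h$. For each codebook, it follows that

$$\Pr(i\text{ is intermediate})\le\frac{b+14\log_2h+2}h+\Pr(T'>h^4). \tag{A.9}$$

**Step 3: a surrogate for the predictive law.** The law of $F(i)$ given $y^1$ is $\nu=\sum_{i'}\pi(i')\delta_{F(i')}$. If some label $i^*$ has $\pi(i^*)>1/2$, put $\hat\nu=\delta_{F(i^*)}$. Otherwise let $\hat\nu$ be the uniform law $\mathsf U$ on $\{\pm1\}^b$. We claim that

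$$\mathrm{TV}(\nu,\hat\nu)\le\frac1h+\pi(\text{intermediate labels})+\frac12\Big\|\sum_{\pi(i')\le\theta}\pi(i')\big(\delta_{F(i')}-\mathsf U\big)\Big\|_1. \tag{A.10}$$

If $i^*$ exists, the distance is at most $1-\pi(i^*)$. This is at most $1/h$ unless $i^*$ is intermediate, in which case it is at most $\pi(i^*)$. If $i^*$ does not exist, (A.10) is the triangle inequality.

A variance bound at each of the $2^b$ values shows that the last term of (A.10) has mean at most $\frac12\sqrt{2^b\theta}=h^{-4}/2$ over $F$.

For a fixed instance, let $d(\gamma)=\mathbb E\,\mathrm{TV}(\nu,\hat\nu)$. Equations (A.9) and (A.10) give $d(\gamma)\le O(b/h)+\mathcal R(\gamma)$, where $\mathcal R\ge0$ has mean at most $2h^{-4}$ over the instance.

Take a mesh of $h^2$ equally spaced values of $\sqrt\gamma$ across its range. By Markov's inequality, $\mathcal R\le1/h$ at all mesh points with probability at least $1-2/h$.

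Off the mesh, define $\hat\nu$ as the same function of $\sqrt\gamma\,y^1$ as at the nearest mesh point. Moving to that point changes the law of $(i,\sqrt\gamma\,y^1)$ by at most $1/h$ in total variation, for large $h$. The quantity $d$ is the distance between the images of this law under two fixed kernels, so it changes by at most $2/h$. Thus $d(\gamma)=O(b/h)$ at every scale, with probability at least $1-2/h$.

**Step 4: the predictor.** For the first frame, use $f^*$, which depends only on the codebook. For the second frame, use the posterior mean (5) with $\hat\nu$ in place of $\nu$.

If two joint laws are at total variation distance $d$, their conditional laws given an observation are at expected distance at most $2d$. The possible values of $x^2$ have squared $\Gamma$-diameter at most $64b(\ln h)^3$. At every sub-step, therefore,

$$\mathbb E|f-f^*|_\Gamma^2\le128\,b(\ln h)^3\,d(\gamma).$$

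By orthogonality of conditional expectation, the excess loss is at most half of this bound. The history term vanishes for $N=2$ and $m=1$. Proposition 3 with $\kappa=h^{-2}$ now gives property 2.

Given the codebook, an evaluation of this predictor on a path needs at most the single value $F(i^*)$. A fresh data sample also needs one value of $F$. We may therefore give the sampler the codebook and treat each call as one query to $F$.

**Step 5: a test that the sampler fails.** Let $\hat i$ be the first label, if any, whose codeword equals the sign vector of the first output frame. Let $\hat z$ be the signs of the first $b$ channels of the second input frame. The test passes if $\hat i$ exists and $F(\hat i)=\hat z$.

Each relevant sign is wrong with probability at most $\Pr(\zeta>2\sqrt{\ln h})\le h^{-2}$. When the codewords are distinct, the true pair $(u_{\lambda_+},u_{\lambda_-})$ passes with probability at least $1-4/h$.

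Count $\hat i$ as one more query, so that the sampler makes at most $Q=2^{b/2}+1$ queries. Except on the event $\hat z\ne F(i)$, which has probability at most $b/h^2$, passing requires a query whose answer is $F(i)$.

Generate $F$ by drawing a uniform function $F'$ and then replacing its value at $i$ by an independent uniform $z$. Compare the actual run with the run that has the same input and randomness but receives its answers from $F'$. The two runs agree until $i$ is queried. Passing therefore requires that the second run query $i$ or receive the answer $z$.

Since $F'$ is independent of the input, the answer $z$ occurs with probability at most $Q2^{-b}$. Given the codebook and $y^1$, the queries of the second run are independent of $i$. They contain $i$ with probability at most $\Pr(\pi(i)>\theta)+Q\theta$.

The event $T>\theta/h$ is the event $c<\log_2(\ell_i/\theta)$. Step 2 therefore gives

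$$\Pr(\pi(i)>\theta)\le\frac1h+\frac{\mathbb E\ln_+\ell_i+\ln(1/\theta)}{h\ln2}.$$

The mean $\mathbb E\ln\ell_i$ is the information carried by a uniform cube input, which is at most $D\gamma/2$. Also $\mathbb E[1/\ell_i]=1$. At the input scale $\gamma=1/\ln h$, it follows that $\mathbb E\ln_+\ell_i\le3h/(2\ln h)+1$.

Combining these bounds, the sampler passes with probability $O(1/\ln h)$ on average over the instance. By Markov's inequality, the same order holds for a set of instances of probability at least $1/2$. Properties 1 and 2 hold with probability $1-o(1)$, so some instance has all three. ∎

## References

1. A. Carosso, Stochastic renormalization group and gradient flow, *J. High Energy Phys.* 01 (2020) 172.
2. J. Cotler and S. Rezchikov, Renormalizing diffusion models, arXiv:2308.12355.
3. Y. Yasuda and T. Bischoff, A renormalization-group hierarchy of stochastic effective dynamics learned through path integrals, arXiv:2610.06099.
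4. Y. Yasuda and T. Bischoff, Predictor-driven diffusion for spatiotemporal generation, arXiv:2604.00327.
5. T. Schreiber, Measuring information transfer, *Phys. Rev. Lett.* 85 (2000) 461.
6. T. Kailath, A general likelihood-ratio formula for random signals in Gaussian noise, *IEEE Trans. Inf. Theory* 15 (1969) 350.
7. T. E. Duncan, On the calculation of mutual information, *SIAM J. Appl. Math.* 19 (1970) 215.
8. D. Guo, S. Shamai, and S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inf. Theory* 51 (2005) 1261.
9. T. Weissman, The relationship between causal and noncausal mismatched estimation in continuous-time AWGN channels, *IEEE Trans. Inf. Theory* 56 (2010) 4256.
10. Y. Chen, M. Goldstein, M. Hua, M. S. Albergo, N. M. Boffi, and E. Vanden-Eijnden, Probabilistic forecasting with stochastic interpolants and Föllmer processes, ICML 2024.
11. G. Reeves and H. D. Pfister, Information-theoretic proofs for diffusion sampling, arXiv:2502.02305.
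12. A. Aghapour and E. Bayraktar, Why diffusion sampling can ignore ambient dimension: Rate-distortion bounds in KL and TV, arXiv:2605.07969.
13. R. Gao, Y. Song, B. Poole, Y. N. Wu, and D. P. Kingma, Learning energy-based models by diffusion recovery likelihood, arXiv:2012.08125.
14. V. Jayaram and J. Thickstun, Parallel and flexible sampling from autoregressive models via Langevin dynamics, arXiv:2105.08164.
15. X. Huang, D. Zou, H. Dong, Y. Zhang, Y. Ma, and T. Zhang, Reverse transition kernel: A flexible framework to accelerate diffusion inference, arXiv:2405.16387.
16. N. Golowich, F. Chen, D. Rohatgi, R. Singhal, C. Domingo-Enrich, D. J. Foster, and A. Krishnamurthy, Reject, resample, repeat: Understanding parallel reasoning in language model inference, arXiv:2603.07887.
17. F. Chen, S. Chewi, C. Daskalakis, and A. Rakhlin, High-accuracy sampling for diffusion models and log-concave distributions, arXiv:2602.01338.
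18. F. Rozet and G. Louppe, Score-based data assimilation, arXiv:2306.10574.
19. S. Gupta, A. Jalal, A. Parulekar, E. Price, and Z. Xun, Diffusion posterior sampling is computationally intractable, ICML 2024.
20. Z. Xun and E. Price, Query lower bounds for diffusion sampling, arXiv:2604.10857.
21. Settling the query complexity of diffusion model sampling, arXiv:2612.31494.
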